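\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\begin{document}
\title[Colourable transversals and clique blowups]{Colourable transversals and the defective--chromatic separation for all clique blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haxell's theorem gives an independent transversal in a graph of maximum
degree $\Delta$ whose parts have size $2\Delta$. We prove that parts of size
$\Delta/(\frac12+\frac23+\dots+\frac{k}{k+1})$ force a $(k-1)$-degenerate,
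and hence $k$-colourable, transversal. For $k=1$ this is Haxell's theorem.
In general the denominator is at least $k-\ln(k+1)$, while a construction of
Szab\'o and Tardos shows that it cannot reach $k$. No local sparsity is
assumed. We apply this to the problem of Norin and Steiner on clique blowups,
for an arbitrary defect $d$ and fibre size $t$. The largest chromatic number
of a graph whose $t$-clique blowup has a $d$-defective $q$-colouring is
$cq-O_{d,t}(1)$, where the slope $c$ is always an integer and
$d/t<c<d/t+\ln(d/t+1)+2$. When $d+1=kt$ and $t\ge k+2$, the slope strictly
exceeds the value $k$ given by complete graphs.
\end{abstract}

\subjclass[2020]{Primary 05C15; Secondary 05C69, 05C76, 05E45}
\keywords{independent transversal, degeneracy, defective colouring, clique blowup, topological Hall theorem}
\maketitle

\section{Introduction}\label{sec:introduction}

A vertex colouring is $d$-defective if every colour class induces a subgraph
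of maximum degree at most $d$. Let $\chi^d(H)$ be the least number of colours
in such a colouring of $H$. The $t$-clique blowup $G\boxtimes K_t$ has vertex
set $V(G)\times[t]$, and distinct vertices $(u,i)$ and $(v,j)$ are adjacent
when $u=v$ or $uv\in E(G)$. The set $\{v\}\times[t]$ is the fibre over $v$.
For integers $d\ge0$ and $t\ge1$ we study the separation constant
\[
c(d,t):=\sup_{G\ne\varnothing}\frac{\chi(G)}{\chi^d(G\boxtimes K_t)}.
\]
Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and $d_S(v)$ is the number
of neighbours of $v$ in a vertex set $S$. A graph is $r$-degenerate if each of
its nonempty subgraphs has a vertex of degree at most $r$. Such a graph is
$(r+1)$-colourable. A transversal of a vertex partition is a set with exactly
one vertex in each part, and we identify it with the subgraph it induces.

Guo, Kang and Zwaneveld~\cite{guo} conjectured that $c(d,d+1)=1$.
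Norin and Steiner~\cite{norin} found counterexamples for all $d\ge2$, based on
a list assignment of Bohman and Holzman~\cite{bohman}. They also showed that
$c(d,d+1)\le c(d,d)\le2$ for $d\ge1$, and asked for the best constant.
Lecomte~\cite{lecomte} proved that $c(d,d+1)=2$ for every $d\ge2$.

The number two in these results comes from a theorem of Haxell~\cite{haxell}:
if a graph of maximum degree $\Delta\ge1$ is partitioned into parts of size at
least $2\Delta$, then some transversal is independent. For a general fibre
size, the same argument gives $c(d,t)\le\lceil 2d/t\rceil$ when $d\ge1$,
whereas complete graphs only give $c(d,t)\ge(d+1)/t$. To decide between these
bounds one must know how large the parts have to be in order to force a
$k$-colourable transversal.

This question has its own history. Haxell's theorem, applied to $k$ disjoint
copies of the graph, shows that parts of size $2\Delta/k$ suffice.
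Szab\'o and Tardos~\cite{szabo} showed that, when $k$ divides $\Delta$,
parts of size less than
\begin{equation}\label{eq:lower}
\frac{(k+1)\Delta}{k^2}=\frac{\Delta}{k-1+\frac1{k+1}}
\end{equation}
need not even admit a $K_{k+1}$-free transversal.
Loh and Sudakov~\cite{loh} obtained the bound $(1+o(1))\Delta/k$ under the
additional hypothesis that every vertex has $o(\Delta)$ neighbours in each
part. Without that hypothesis one can halve the parts at random, in the manner
of Alon~\cite{alon}, but the fluctuations of the degrees then cost a term of
order $\sqrt{k\log k}$ in the denominator.

Our first theorem needs no hypothesis beyond the maximum degree, holds for
all $k$ and $\Delta$, and loses only a logarithmic term. Put
\begin{equation}\label{eq:phi}
\varphi(k)=\sum_{i=1}^k\frac{i}{i+1}
=k-\Bigl(\frac12+\dots+\frac1{k+1}\Bigr)\ge k-\ln(k+1),
\qquad\varphi(0)=0.
\end{equation}

\begin{theorem}[Colourable transversals]\label{thm:transversal}
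Let $k,\Delta\ge1$ be integers, and let $H$ be a graph of maximum degree at
most $\Delta$. Every partition of $V(H)$ into parts of size at least
$\Delta/\varphi(k)$ has a $(k-1)$-degenerate transversal. In particular,
it has a $k$-colourable transversal.
\end{theorem}

Since $\varphi(1)=1/2$, the case $k=1$ is Haxell's theorem with its sharp
constant. By~\eqref{eq:lower}, the denominator $\varphi(k)$ is within
$\ln(k+1)$ of the best possible for every $k$. Our second theorem gives the
consequences for blowups.

\begin{theorem}[Separation for every fibre size]\label{thm:separation}
Let $d\ge0$ and $t\ge1$ be integers, and write $c=c(d,t)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The constant $c$ is an integer. There is a number $C=C(d,t)$ such that,
for every $q\ge1$,
\[
cq-C\le\max\{\chi(G):\chi^d(G\boxtimes K_t)\le q\}\le cq.
\]
\item We have
\[
\Bigl\lceil\frac{d+1}{t}\Bigr\rceil\le c
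\le\min\{k\ge1:t\varphi(k)\ge d\}
<\frac dt+\ln\Bigl(\frac dt+1\Bigr)+2.
\]
\item If $d+1=kt$ for an integer $k$, and $t\ge k+2$, then $c\ge k+1$.
\end{enumerate}
\end{theorem}

Thus $c(d,t)=(1+o(1))d/t$ as $d/t\to\infty$, and the factor two found at
$t=d+1$ does not persist for smaller fibres. Part~(i) also explains why the
Norin--Steiner constant is exactly two: a single counterexample makes it
larger than one, and it has to be an integer. The case $k=1$ of part~(iii),
together with part~(ii), recovers Lecomte's value. We do not determine
$c(d,t)$ exactly for every pair $(d,t)$, and we do not know whether the
logarithm in Theorem~\ref{thm:transversal} is necessary.

Section~\ref{sec:transversals} proves Theorem~\ref{thm:transversal} in a more
general form, with a separate degree threshold at each vertex.
Section~\ref{sec:blowups} identifies $c(d,t)$ with a threshold for colourable
transversals and proves Theorem~\ref{thm:separation}.
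Section~\ref{sec:gap} states what is left open.

\section{Degenerate transversals}\label{sec:transversals}
\subsection{Deleting and contracting a forbidden set}

Let $V$ be a finite set and $\mathcal F$ a family of nonempty subsets of $V$.
Write $K(V,\mathcal F)$ for the simplicial complex whose faces are the subsets
of $V$ that contain no member of $\mathcal F$. The empty set is always a face.
For a complex $K$, put
\[
\eta(K)=\min\{j\ge0:\widetilde H_{j-1}(K;\mathbb Q)\ne0\},
\]
with $\eta(K)=\infty$ if all reduced homology vanishes. In particular
$\eta(\{\varnothing\})=0$, and $\eta(K)=\infty$ if $K$ is a cone.
We write $K[U]$ for the subcomplex of faces contained in $U$.

The only outside result used in this section is the topological Hall theorem.
It originates in work of Aharoni and Haxell~\cite{aharonihaxell}, and the
following homological form is due to
Meshulam~\cite{meshulam2001,meshulam2003}.

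\begin{theorem}[Topological Hall theorem]\label{thm:hall}
Let $K$ be a simplicial complex on a finite set partitioned into
$P_1,\dots,P_r$. If
\[
\eta\Bigl(K\Bigl[\,\bigcup_{i\in I}P_i\Bigr]\Bigr)\ge|I|
\qquad\text{for every nonempty }I\subseteq[r],
\]
then some transversal of $P_1,\dots,P_r$ is a face of $K$.
\end{theorem}

We estimate $\eta$ by a recursion which Meshulam~\cite{meshulam2003}
introduced for graphs. Its extension to hypergraphs is known; see, for
example, Aharoni, Berger, Guo and Kotlar~\cite{abgk}. We include the proof.

\begin{lemma}\label{lem:recursion}
Suppose that $C\in\mathcal F$ contains no other member of $\mathcal F$. Set
\[
\mathcal F-C=\mathcal F\setminus\{C\},\qquad
\mathcal F/C=\{D\setminus C:D\in\mathcal F-C\}.
\]
Then
\[
\eta\bigl(K(V,\mathcal F)\bigr)\ge
\min\bigl\{\eta\bigl(K(V,\mathcal F-C)\bigr),\
\eta\bigl(K(V\setminus C,\mathcal F/C)\bigr)+|C|-1\bigr\}.
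\]
\end{lemma}

\begin{proof}
The hypothesis on $C$ makes every member of $\mathcal F/C$ nonempty. Let
$K=K(V,\mathcal F)$, $K'=K(V,\mathcal F-C)$ and
$L=K(V\setminus C,\mathcal F/C)$. The faces of $K'$ outside $K$ are exactly
the sets $C\cup S$ with $S\in L$. Hence the chain complex of the pair $(K',K)$
is, up to signs, the augmented chain complex of $L$ shifted by $|C|$, and
$H_j(K',K)\cong\widetilde H_{j-|C|}(L)$. The long exact sequence of the pair
therefore contains
\[
\widetilde H_{j-|C|}(L)\longrightarrow\widetilde H_{j-1}(K)
\longrightarrow\widetilde H_{j-1}(K').
\]
If the middle group is nonzero, so is one of the outer groups. Thus
$j-|C|+1\ge\eta(L)$ or $j\ge\eta(K')$.
\end{proof}

\subsection{Largest cores first}

Let $H$ be a graph and $f:V(H)\to\mathbb Z_{\ge0}$. An \emph{$f$-core} is a
nonempty set $C\subseteq V(H)$ such that $d_C(v)\ge f(v)$ for every $v\in C$.
A set containing no $f$-core is \emph{strictly $f$-degenerate}, in the
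terminology of Borodin, Kostochka and Toft~\cite{borodin}. For the constant
function $f=k$, this means that the set is $(k-1)$-degenerate.

Contracting a core of size $s$ gains $s-1$ in Lemma~\ref{lem:recursion}, and
it lowers the thresholds by at most $s\Delta$ in total. Small cores are
therefore the expensive ones. We always contract a largest core, so that a
small core is used only when every threshold is already small. The function
$\varphi$ discounts the last few units of a threshold by just enough to pay
for this. The recursion removes cores from the family, so we state the
estimate for an arbitrary family of cores.

\begin{proposition}[Connectivity bound]\label{prop:connectivity}
Let $H$ be a graph on $V$ of maximum degree at most $\Delta$, where
$\Delta\ge1$, and let $f:V\to\mathbb Z_{\ge0}$. For every family
$\mathcal F$ of $f$-cores of $H$,
\[
\eta\bigl(K(V,\mathcal F)\bigr)\ge\frac1\Delta\sum_{v\in V}\varphi(f(v)).
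\]
\end{proposition}

\begin{proof}
Fix $\Delta$. We use induction on $|V|$ and, for fixed $|V|$, on
$|\mathcal F|$. Write $\Phi=\sum_{v\in V}\varphi(f(v))$. There is nothing to
prove if $\Phi=0$, which includes the case $V=\varnothing$.

If one member of $\mathcal F$ contains another, removing the larger one does
not change the complex, and induction applies. If some vertex lies in no
member of $\mathcal F$, the complex is a cone with that vertex as apex, and
$\eta=\infty$. We may therefore assume that $\mathcal F$ is an antichain whose
union is $V$.

Choose $C\in\mathcal F$ of maximum size, and put $s=|C|$. Every vertex $v$ lies
in some $D\in\mathcal F$, so
\begin{equation}\label{eq:small}
f(v)\le d_D(v)\le|D|-1\le s-1\qquad\text{for all }v\in V.
\end{equation}
By induction, $\eta(K(V,\mathcal F-C))\ge\Phi/\Delta$. By
Lemma~\ref{lem:recursion}, it remains to show that
\begin{equation}\label{eq:goal}
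\eta\bigl(K(V\setminus C,\mathcal F/C)\bigr)\ge\frac\Phi\Delta-(s-1).
\end{equation}

For $v\in V$, define $g(v)=\max\{0,f(v)-d_C(v)\}$. Since $C$ is an $f$-core,
$g$ vanishes on $C$. If $D\in\mathcal F-C$ and $v\in D\setminus C$, then
\[
d_{D\setminus C}(v)\ge d_D(v)-d_C(v)\ge f(v)-d_C(v).
\]
Thus $\mathcal F/C$ is a family of $g$-cores of $H-C$, and induction gives
\begin{equation}\label{eq:link}
\eta\bigl(K(V\setminus C,\mathcal F/C)\bigr)
\ge\frac1\Delta\sum_{v\in V\setminus C}\varphi(g(v))
=\frac1\Delta\sum_{v\in V}\varphi(g(v)).
\end{equation}
The difference $\varphi(f(v))-\varphi(g(v))$ is a sum of at most $d_C(v)$
terms $i/(i+1)$ with $i\le f(v)$. By~\eqref{eq:small}, each of these terms is
at most $(s-1)/s$. Moreover, $\sum_{v\in V}d_C(v)$ is the sum of the degrees
of the vertices of $C$, which is at most $s\Delta$. Consequently
\[
\Phi-\sum_{v\in V}\varphi(g(v))
\le\frac{s-1}{s}\sum_{v\in V}d_C(v)\le(s-1)\Delta.
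\]
Together with~\eqref{eq:link}, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{The transversal theorem}

\begin{theorem}[Variable thresholds]\label{thm:variable}
Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge1$, let
$f:V(H)\to\mathbb Z_{\ge0}$, and let $P_1,\dots,P_r$ partition $V(H)$. If
\[
\sum_{v\in P_i}\varphi(f(v))\ge\Delta\qquad\text{for every }i\in[r],
\]
then the partition has a strictly $f$-degenerate transversal.
\end{theorem}

\begin{proof}
Let $K$ be the complex of strictly $f$-degenerate sets. For a nonempty set
$I\subseteq[r]$, put $U=\bigcup_{i\in I}P_i$, and let $\mathcal F$ consist of
all $f$-cores of $H[U]$. Then $K[U]=K(U,\mathcal F)$, and
Proposition~\ref{prop:connectivity} gives
\[
\eta(K[U])\ge\frac1\Delta\sum_{i\in I}\sum_{v\in P_i}\varphi(f(v))\ge|I|.
\]
Theorem~\ref{thm:hall} now provides the transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
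Apply Theorem~\ref{thm:variable} with $f(v)=k$ for every $v$.
\end{proof}

\section{From transversals to the separation constant}\label{sec:blowups}
\subsection{Instances and their solutions}

A \emph{$(d,t)$-instance} is a nonempty graph $B$ together with a
$d$-defective colouring of $B\boxtimes K_t$. The \emph{support} $L(v)$ of a
vertex $v$ is the set of colours used on its fibre, so $1\le|L(v)|\le t$.
A \emph{$k$-solution} chooses a colour $\lambda(v)\in L(v)$ for every $v$ so
that each set $\lambda^{-1}(i)$ induces a $k$-colourable subgraph of $B$.
No instance has a $0$-solution. We also use the term $k$-solution for
arbitrary list assignments $L$.

\begin{lemma}\label{lem:solution}
If $k\ge1$ and $t\varphi(k)\ge d$, then every $(d,t)$-instance has a
$k$-solution.
\end{lemma}

\begin{proof}
Let $H$ be the spanning subgraph of $B\boxtimes K_t$ formed by the
monochromatic edges, and partition its vertices into the fibres. The maximum
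degree of $H$ is at most $d$. There is a $k$-colourable transversal $T$: this
is trivial if $d=0$, and it follows from Theorem~\ref{thm:transversal}
otherwise. Let $\lambda(v)$ be the colour of the vertex of $T$ over $v$.
Then $H[T]$ is isomorphic to the disjoint union of the graphs
$B[\lambda^{-1}(i)]$, so $\lambda$ is a $k$-solution.
\end{proof}

Let $\kappa(d,t)$ be the least integer $k$ such that every $(d,t)$-instance
has a $k$-solution. It exists by Lemma~\ref{lem:solution}, and it is positive.
If an instance on $G$ uses $q$ colours, then a $k$-solution partitions $G$ into
at most $q$ subgraphs, each of them $k$-colourable. Hence
\begin{equation}\label{eq:upper}
\chi(G)\le\kappa(d,t)\,\chi^d(G\boxtimes K_t)\qquad\text{for every graph }G.
\end{equation}

\subsection{The transfer}

We show that a single instance without a $(k-1)$-solution forces the slope to
be at least $k$. As in Lecomte's Kneser construction~\cite{lecomte}, we place
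one copy of the instance on each small subset of a large palette. We join
individual vertices rather than whole copies, and this allows a counting
argument to replace the Lov\'asz--Kneser theorem. The following observation is
standard in the theory of intersecting families.

\begin{lemma}\label{lem:pairs}
Let $\mathcal S$ be a nonempty family of pairwise intersecting nonempty sets
of size at most $t$, with no element common to all of them. Then there is a
collection of at most $t^2$ two-element sets such that every member of
$\mathcal S$ contains one of them.
\end{lemma}

\begin{proof}
Fix $S\in\mathcal S$. For each $i\in S$, choose $S_i\in\mathcal S$ with
$i\notin S_i$, and take the pairs $\{i,j\}$ with $j\in S_i$. Any member of
$\mathcal S$ contains some $i\in S$ and also some $j\in S_i$.
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
Let $k\ge1$, and suppose that a $(d,t)$-instance on a graph $B$, with palette
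$[b]$, has no $(k-1)$-solution. For every $q\ge b$ there is a graph $G$ with
\[
\chi^d(G\boxtimes K_t)\le q,\qquad\chi(G)\ge kq-kb(2kt^2+1).
\]
\end{theorem}

\begin{proof}
Construct $G$ in two steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For each $b$-element set $X\subseteq[q]$, take a copy $B_X$ of the
instance, and relabel its palette by a bijection $[b]\to X$.
\item In the disjoint union of these copies, join every two vertices whose
supports are disjoint, whether or not they lie in the same copy.
\end{enumerate}
The second step creates no monochromatic edge in the blowup. The relabelled
colourings therefore form a $d$-defective $q$-colouring of $G\boxtimes K_t$.

Consider a proper colouring of $G$ with $N$ nonempty colour classes. We may
assume that $N\le kq$. By step~(ii), the supports of the vertices in any one
class are pairwise intersecting. Call a class \emph{centred} if these supports
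have a common element, and choose one such element as its centre. Let $P$ be
the set of elements of $[q]$ that are the centre of at most $k-1$ classes.
There are at least $k(q-|P|)$ centred classes. Hence
\begin{equation}\label{eq:classes}
N\ge kq-k|P|,
\end{equation}
and at most $k|P|$ classes are not centred.

Apply Lemma~\ref{lem:pairs} to the supports in each class that is not centred.
Let $J$ be the graph on $P$ whose edges are those of the resulting pairs that
lie inside $P$. Then $J$ has at most $kt^2|P|$ edges. By Tur\'an's theorem it
has an independent set of size at least $|P|/(2kt^2+1)$.

Suppose that $J$ has an independent set $X$ of size $b$. The support of a
vertex $v$ of $B_X$ lies in $X$, so it contains none of the chosen pairs.
The class of $v$ is therefore centred. Let $\lambda(v)$ be its centre, which
belongs to the support of $v$. For $i\in X\subseteq P$, the set
$\lambda^{-1}(i)$ is covered by at most $k-1$ colour classes. Thus $\lambda$ is
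a $(k-1)$-solution of $B_X$, a contradiction. It follows that
$|P|<b(2kt^2+1)$, and~\eqref{eq:classes} completes the proof.
\end{proof}

\subsection{An obstruction at every integer ratio}

The next construction starts from a vertex with an empty list and fills the
lists step by step without making the assignment solvable. Its complete
multipartite links come from Szab\'o and Tardos~\cite{szabo}, and the stepwise
method is that of Haxell and Wdowinski~\cite{haxellwdowinski}. For $k=1$ the
conclusion is the theorem of Bohman and Holzman~\cite{bohman}.

\begin{proposition}\label{prop:critical}
Let $k\ge1$, $t\ge k+2$ and $d=kt-1$. Then some $(d,t)$-instance has no
$k$-solution.
\end{proposition}

\begin{proof}
Call a graph with a list assignment an \emph{obstruction} if all lists have
size at most $t$, the vertices whose lists contain any given colour induce a
subgraph of maximum degree at most $d$, and there is no $k$-solution. Call a
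vertex \emph{short} if its list has fewer than $t$ colours. An obstruction
without short vertices gives the required instance, by using each colour of
$L(v)$ once on the fibre over $v$. We use two operations on obstructions.

\emph{Relay at a short vertex $v$.} Add a clique $z_1,\dots,z_{kt}$ and new
colours $\alpha_1,\dots,\alpha_t$. Give $z_1$ the list
$\{\alpha_1,\dots,\alpha_{t-1}\}$, and give every other $z_i$ all $t$ new
colours. Add $\alpha_t$ to the list of $v$, and join $v$ to
$z_2,\dots,z_{kt}$. Each new colour then occurs on a clique of order
$kt=d+1$. In a $k$-solution, at most $k$ vertices of a clique choose the same
colour. Each new colour would therefore be chosen by exactly $k$ of the
vertices $z_i$, so $v$ could not choose $\alpha_t$. The solution would restrict
to a $k$-solution of the original assignment. Hence the result is an
obstruction.

\emph{Link along an independent set $A$ of short vertices, with
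$|A|\le t-1$.} Take $k+1$ disjoint copies of the obstruction, with disjoint
palettes. Join the $k+1$ copies of $A$ completely to one another, and add one
new colour $\beta$ to the lists of all their vertices. These vertices induce a
subgraph of maximum degree $k|A|\le d$, and the subgraphs belonging to the old
colours do not change. In a $k$-solution, each copy would contain a vertex
choosing $\beta$. These vertices would form a $K_{k+1}$, so the result is again
an obstruction.

Start with one vertex whose list is empty, and apply $t$ relays at it. The
short vertices now form an independent set of size $t$, and each of them lacks
one colour. Link along $t-1$ of them. One short vertex remains in each of the
$k+1$ copies. These vertices are pairwise nonadjacent, and each lacks one
colour. Since $k+1\le t-1$, we may link along all of them, after which no
vertex is short.
\end{proof}

\subsection{The value of the constant}

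\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Put $\kappa=\kappa(d,t)$. By minimality, some $(d,t)$-instance has no
$(\kappa-1)$-solution. Let $b$ be the size of its palette, and set
$C=\kappa b(2\kappa t^2+1)$. Theorem~\ref{thm:transfer} and~\eqref{eq:upper}
give
\[
\kappa q-C\le\max\{\chi(G):\chi^d(G\boxtimes K_t)\le q\}\le\kappa q
\]
for $q\ge b$. For $q<b$ the upper bound still holds and the lower bound is
negative. Letting $q\to\infty$ shows that $c(d,t)=\kappa$. This proves~(i).

The blowup of $K_{d+1}$ is a clique of order $t(d+1)$, whose $d$-defective
chromatic number is $t$. Hence $c\ge(d+1)/t$, and the first inequality in~(ii)
follows because $c$ is an integer. The second is Lemma~\ref{lem:solution}.
For the third, put $x=d/t$ and $y=x+\ln(x+1)+1$. Then
$y+1\le2(x+1)$, so $y-\ln(y+1)\ge x$. The function $u-\ln(u+1)$ is increasing
for $u\ge0$, and~\eqref{eq:phi} now gives $\varphi(\lceil y\rceil)\ge x$.
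The minimum in~(ii) is therefore at most $\lceil y\rceil<y+1$.

Finally, (iii) follows from Proposition~\ref{prop:critical} and the identity
$c(d,t)=\kappa(d,t)$.
\end{proof}

The bounds meet in the following ranges.

\begin{corollary}[Exact values]\label{cor:values}
We have $c(d,t)=2$ if $6d/7\le t\le d$, and also if $t=d+1\ge3$.
We have $c(2t-1,t)=3$ for $4\le t\le12$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:separation}(ii), since
$\varphi(2)=7/6$ and $\varphi(3)=23/12$. The lower bound follows from~(ii) in
the first case, and from~(iii) with $k=1$ and $k=2$ in the other two.
\end{proof}

\section{The remaining logarithm}\label{sec:gap}

Theorem~\ref{thm:transversal} and the construction of Szab\'o and Tardos place
the optimal denominator between $\varphi(k)$ and $k^2/(k+1)$. These agree only
for $k=1$. The proof of Proposition~\ref{prop:connectivity} allows the
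threshold of a vertex to be lowered once by a core of each size
$k+1,k,\dots,2$, and this is the source of the harmonic sum. In a complete
$(k+1)$-partite graph, a single core of size $k+1$ removes the whole threshold
at once. We know of no example that needs larger parts
than~\eqref{eq:lower}.

\begin{question}[The exact threshold]\label{question:threshold}
Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge1$. Does every
partition of $V(H)$ into parts of size at least $(k+1)\Delta/k^2$ have a
$k$-colourable transversal?
\end{question}

A positive answer would give $c(d,t)\le\lceil d/t\rceil+1$. By
Theorem~\ref{thm:separation}, at most two values would then remain possible for
each separation constant, and $c(kt-1,t)$ would equal $k+1$ whenever
$t\ge k+2$.

\end{document}
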